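\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short analysis of Seepage in random directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the vertex-pursuit game Seepage, an intruder descends a directed acyclic graph (DAG) while agents protect nodes to keep him from the sinks. The green number is the rate of protection needed to stop him. Bonato, Mitsche, and Pra\l{}at estimated the green number of random DAGs with regular and with power law degree sequences. We give short, self-contained proofs of both of their theorems. All of the intruder's winning strategies come from one lemma, proved by a union bound on a tree. In the regular case we obtain wider ranges and explicit constants, and we supply an error term missing from one of the original statements.
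\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A post from a popular account, or an order from the head of an organization, is passed down through a hierarchy one level at a time. Such a hierarchy is naturally described by a \emph{directed acyclic graph}, or \emph{DAG}, and one may ask what it costs to stop the message before it reaches the bottom. If all nodes must be blocked in advance, then this is a question about cutsets; see Farley~\cite{farley}. Far fewer may be needed if they can be chosen while the message is travelling.

The game of Seepage, due to Clarke, Finbow, Fitzpatrick, Messinger, and Nowakowski~\cite{CFFMN}, models the second situation. One player, the \emph{sludge}, starts at the source of a DAG and follows one edge per turn. Between his moves the other player, the \emph{greens}, permanently protects a few nodes, which the sludge may not enter. The sludge wins by reaching a sink. The \emph{green number} measures how many nodes per turn the greens need in order to prevent this.

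Directed trees and products of paths were studied in~\cite{CFFMN}. Bonato, Mitsche, and Pra\l{}at~\cite{BMP} introduced a random DAG with a prescribed degree sequence, and estimated its green number for regular and for power law sequences. We know of no other proof of their results. Their lower bounds require several strategies. In the regular case, the sludge tracks nearby nodes of in-degree at least two, nodes reachable along two paths, and nodes protected from afar, and he escapes from them in rounds of order $\log\log n$ steps. In the power law case two further strategies are used, depending on the parameters.

Our goal is to prove both theorems of~\cite{BMP} more simply. The main point is that the sludge can confine himself to nodes of in-degree one. He is then playing on a tree, where protecting a distant node gives the greens no advantage. We cut this tree into blocks, and call a block unsafe if it is damaged or if too many of the blocks just below it are unsafe. A two-line induction shows that the top block is unlikely to be unsafe. This is Lemma~\ref{lem:sludge}, and it replaces all of the strategies above. For the upper bounds, we replace the convergence of the layer sizes to a fixed point, used in~\cite{BMP}, by a one-sided estimate. The only outside tools are Chebyshev's inequality and the Efron--Stein inequality.

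Recursive definitions like that of an unsafe block were used by Chayes, Chayes, and Durrett~\cite{CCD} in fractal percolation, and by Pakes and Dekking~\cite{PD} for regular subtrees of branching processes. Since we lack independence, we analyze the recursion by summing over witnesses, as in a Peierls argument. From~\cite{BMP} we keep the greedy strategy of the greens, the idea of defeating the sludge by a union bound over his choices, and the integral recursion for the layer sizes in the power law case.

The game and the model are defined in Section~\ref{sec:definitions}. The results are stated and compared with those of~\cite{BMP} in Section~\ref{sec:main}, and they are proved in Sections~\ref{sec:reg} and~\ref{sec:power}.

\section{Definitions}\label{sec:definitions}

We write $\N^+$ for the set of positive integers. Our DAGs have \emph{layers} $L_0,L_1,\ldots$, where $L_0$ consists of the \emph{source} and each edge goes from one layer to the next. Parallel edges are allowed, and they are counted in degrees.

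For $j\in\N^+$ and a real $c>0$, the game $\G(j,c)$ has steps $t=1,\ldots,j$. The sludge starts at the source. In step $t$, the greens protect
$$
c_t=\lfloor ct\rfloor-\lfloor c(t-1)\rfloor
$$
further nodes that he has not visited (or all of them, if fewer remain). He then moves to an unprotected out-neighbour, which lies in $L_t$. He wins if he reaches $L_j$, and otherwise the greens win. The \emph{green number} is
$$
g_j=\inf\{c>0:\text{the greens win }\G(j,c)\}.
$$
Note that $g_{j+1}\le g_j$, and that any $s$ consecutive terms of the sequence $(c_t)$ sum to at most $\lceil cs\rceil$. In particular, $c_t\le\lceil c\rceil$. As $c_t$ is not monotone in $c$, we prove lower bounds on $g_j$ by treating all smaller values of $c$ at once.

\subsection{Random DAG model}

The model of~\cite{BMP} is specified by $n\in\N^+$ and a sequence of \emph{weights} $w_1,w_2,\ldots$. Nodes are labelled $v_1,v_2,\ldots$ layer by layer as they are created, and $v_1$ is the source. Once $L_{t-1}$ has been created, each $v_i\in L_{t-1}$ sends out
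$$
\max\{\lfloor w_i\rfloor-\deg^-(v_i),0\}
$$
numbered edges. The heads of these edges are chosen independently and uniformly from a new set of $n$ nodes, and the nodes that are hit form $L_t$.

Let $m_t$ be the number of edges entering $L_t$. To \emph{expose} a layer is to reveal the heads of the edges entering it. Thus $m_t$ is known once $L_0,\ldots,L_{t-1}$ are exposed, and exposing $L_t$ amounts to throwing $m_t$ balls into $n$ bins.

\section{Main results}\label{sec:main}

Asymptotics are for $n\to\infty$, and \emph{a.a.s.} means with probability $1-o(1)$. We write $x\sim y$ for $x=(1+o(1))y$. The function $\omega=\omega(n)$ tends to infinity, as slowly as we wish; we assume that $\omega=o(\log n/\log\log n)$.

\subsection{Random regular DAGs}

Here every weight equals a fixed integer $d\ge3$. We put $b=d-1$.

\begin{theorem}\label{thm:reg}
For random $d$-regular DAGs, the following statements hold.
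\begin{itemize}
\item[(i)] A.a.s.\ $g_1=d$.
\item[(ii)] If $2\le j\le\frac18\log_b n$, then a.a.s.\ $g_j=d-2+\frac1j$.
\item[(iii)] If $\omega\le j\le\log_b n-\omega$, then a.a.s.\ $g_j=d-2+o(1)$.
\item[(iv)] If $s=s(n)\in\N^+$ and $\frac12\log_b n+\omega\le j\le\log_b n-6s-\omega$, then a.a.s.
$$
d-2-\frac1s\le g_j\le d-2.
$$
\item[(v)] If $j\ge\log_b n+6$, then a.a.s.\ $g_j\le d-2-\frac14$.
\end{itemize}
\end{theorem}

Let us compare this with~\cite[Theorem~3.1]{BMP}. There, part (ii) is stated for bounded $j$, and part (iii) for $\omega\le j\le\log_b n-\omega\log\log n$. Part (iv) is stated for
$$
\log_b n-\omega\log\log n\le j\le\log_b n-\tfrac52 s\log_2\log n+\log_b\log n-O(1).
$$
Our range contains this one (with our $\omega$ taken to be $\log\log n$), since the left side is $(1-o(1))\log_b n$ and the right side is at most $\log_b n-\frac32s\log_2\log n+O(1)$. Part (v) is stated as $g_j\le d-2-\frac1s$ for $s\ge4$ and $j\ge\log_b n+C_s$. Our version gives this with $C_s=6$ for all $s\ge 4$.

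One correction is needed. The conclusion of (iii) is printed in~\cite{BMP} as $g_j=d-2$. As an exact equality this is false, as (ii) shows for $j=\lfloor\sqrt{\log n}\rfloor$. The argument in~\cite{BMP} yields $d-2+o(1)$, which is the form we prove. The bound $g_j\le d-2$ in (iv) does hold exactly, and we prove it with no error term.

\subsection{Random power law DAGs}

Fix $\beta>2$, $d>0$, and $0<\alpha<1$, and let
$$
M=n^\alpha,\qquad \tau=\frac1{\beta-1},\qquad\theta=1-\tau,\qquad\rho=(\theta d)^{\beta-1},\qquad\sigma=\frac1\alpha-\beta+3.
$$
With $i_0=\rho nM^{1-\beta}=\rho M^{\sigma-2}$, the weights are $w_i=w(i-1)$, where
$$
w(x)=\theta d\left(\frac n{i_0+x}\right)^{\tau}=M\left(1+\frac x{i_0}\right)^{-\tau}.
$$
Let $j_1=\max\{\lfloor\sigma\rfloor,2\}$ and $\xi=(1+1/\rho)^{-\tau}$. Let $\gamma=\frac\rho\theta\big((1+1/\rho)^\theta-1\big)$ if $\sigma$ is an integer and $\sigma\ge3$, and let $\gamma=1$ otherwise. Define
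$$
\ell_j=\begin{cases}
M^{j-1}&\text{if }2\le j<j_1,\\[1mm]
d^{\beta-1}n\left(\dfrac{\gamma M^{j_1-1}}{d^{\beta-1}n}\right)^{\theta^{j-j_1}}&\text{if }j\ge j_1.
\end{cases}
$$
Let $j_2=O(\log\log n)$ be the largest $j$ with $\ell_j\le n(\omega\log\log n)^{-\max\{2,(\beta-1)^2\}}$.

\begin{theorem}\label{thm:power}
Put $\bar w_0=\bar w_1=M$, and for $j\ge2$ put
$$
\bar w_j=\begin{cases}
M&\text{if }j<\sigma-1,\\
\xi M&\text{if }j=\sigma-1,\\
\theta d\,(n/\ell_j)^\tau&\text{if }j>\sigma-1\text{, that is, if }j\ge j_1.
\end{cases}
$$
For random power law DAGs and $1\le j\le j_2$, a.a.s.
$$
(1+o(1))\,\bar w_j\le g_j\le(1+o(1))\,\bar w_{j-1}.
$$
\end{theorem}

This is~\cite[Theorem~3.2]{BMP} in more compact notation, with the value $j=j_2$ added. The case $\sigma-1<j<\sigma$, listed separately there, is the case $j=j_1$, $\gamma=1$ of our last formula.

\section{Proofs for random $d$-regular DAGs}\label{sec:reg}

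We begin with three lemmas that do not depend on the weights. The first is Steele's form of the Efron--Stein inequality.

\begin{lemma}[\cite{steele}]\label{lem:ES}
Let $X$ be a bounded function of $m$ independent, identically distributed random variables, and let $X_i$ be its value when the $i$th variable is replaced by an independent copy. Then $\Var(X)\le\frac12\sum_{i=1}^m\E\big((X-X_i)^2\big)$.
\end{lemma}

A ball is \emph{alone} if no other ball is in its bin. Likewise, an edge is alone if its head has in-degree one.

\begin{lemma}\label{lem:balls}
Throw $m$ balls independently and uniformly into $n$ bins, and let $A$ be a fixed set of $a$ of the balls.
\begin{itemize}
\item[(i)] The probability that no ball of $A$ is alone is at most $(4m/n)^{a/2}$.
\item[(ii)] The probability that every ball of $A$ is alone is at most $e^{-a(m-1)/(2n)}$.
\item[(iii)] With probability at least $1-n^{-1/3}$, at least $n(1-e^{-m/n})-mn^{-1/3}$ bins are occupied.
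\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $m\le n$. Throw the balls one at a time, with those of $A$ last. If none of these ends up alone, then in each bin at least half of the balls of $A$ found the bin already occupied. Whatever happened earlier, a ball lands in an occupied bin with probability at most $m/n$. A union bound over the subsets of $A$ of size $\lceil a/2\rceil$ gives $2^a(m/n)^{a/2}$.

For (ii), we may assume that $a\le n$. The probability is
$$
\left(1-\frac an\right)^{m-a}\prod_{i=0}^{a-1}\left(1-\frac in\right)\le\exp\left(-\frac{a(m-a)+\binom a2}{n}\right)\le e^{-a(m-1)/(2n)}.
$$

For (iii), the number $X$ of occupied bins has mean $n(1-(1-1/n)^m)\ge n(1-e^{-m/n})$. Rethrowing one ball changes $X$ by at most one, and does so only if its old or its new bin contains another ball. This has probability at most $2m/n$. Hence $\Var(X)\le m^2/n$ by Lemma~\ref{lem:ES}, and Chebyshev's inequality applies.
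\end{proof}

By part (iii) and a union bound, a.a.s.
\begin{equation}\label{eq:layer}
|L_t|\ge n\big(1-e^{-m_t/n}\big)-m_tn^{-1/3}\qquad\text{for all }1\le t\le\log^2n.
\end{equation}
In particular, $|L_t|\sim m_t$ whenever $t$ is in this range and $m_t=o(n)$.

The next lemma contains the whole of the sludge's strategy.

\begin{lemma}\label{lem:sludge}
Let $j,s,r\ge1$ and $D\ge2$ be integers, let $p>0$, and suppose that $\eta=4D^{s-1}\sqrt p$ satisfies
\begin{equation}\label{eq:eta}
\binom{D^s}{r}(2\eta)^r\le\eta.
\end{equation}
Let $\mathcal E$ be the event that $m_1,\ldots,m_j\le pn$ and all nodes of $L_0,\ldots,L_{j-1}$ have weight at least $D+1$. With probability at least $\Prob(\mathcal E)-2\eta$, the sludge wins $\G(j,c)$ for every $c$ such that
\begin{itemize}
\item[(a)] $c_t\le D-1$ for all $t\le j$, and
\item[(b)] any $s$ consecutive terms of $c_1,\ldots,c_j$ include one that is at most $D-r$.
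\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be the tree of words of length at most $j$ over $\{1,\ldots,D\}$. The empty word is \emph{clean} and represents the source. Suppose that a clean word $x$ of length less than $j$ represents a node $u$. We attach its child $xi$ to the $i$th out-edge of $u$, if there is one. If that edge is alone, then $xi$ is clean and represents its head; if it is not alone, then $xi$ is \emph{bad}. By induction, distinct words are attached to distinct edges, and distinct clean words represent distinct nodes. When $\mathcal E$ holds, every child of a clean word is clean or bad.

Before $L_t$ is exposed, we know $m_t$ and the edges to which the words of length $t$ are attached. Applying Lemma~\ref{lem:balls}(i) to each layer in turn, we find that every fixed set $A$ of words satisfies
\begin{equation}\label{eq:bad}
\Prob(\mathcal E\text{ holds and all words of }A\text{ are bad})\le(2\sqrt p)^{|A|}.
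\end{equation}

A \emph{checkpoint} is a word whose length is a multiple of $s$. Its \emph{block} consists of itself and its descendants fewer than $s$ levels below it, and so has at most $2D^{s-1}$ words. Its \emph{successors} are its descendants exactly $s$ levels below it; there are at most $D^s$ of them. Working upwards from the bottom of $T$, call a checkpoint \emph{unsafe} if its block contains a bad word or at least $r$ of its successors are unsafe, and \emph{safe} otherwise.

A \emph{witness} for a checkpoint $x$ is either a set consisting of one word of its block, or a union of witnesses for $r$ distinct successors of $x$. Every unsafe checkpoint has a witness made of bad words. Let $z(x)$ be the sum of $(2\sqrt p)^{|A|}$ over all witnesses $A$ for $x$. Witnesses for distinct successors are disjoint, so induction from the bottom and~\eqref{eq:eta} give
$$
z(x)\le2D^{s-1}\cdot2\sqrt p+\binom{D^s}{r}(2\eta)^r\le2\eta.
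$$
By~\eqref{eq:bad}, with probability at least $\Prob(\mathcal E)-2\eta$ the event $\mathcal E$ holds and the empty word is safe. Assume this, and let $c$ satisfy (a) and (b).

The sludge plays on $T$, and regards a word as protected if it is clean and its node is protected. Thus at most $c_t$ words become protected in step $t$. Call a word \emph{free} if neither it nor any of its descendants is protected. If he begins step $t$ on a free word, then at least $D-c_t\ge1$ of its children are still free after the greens' move. He always moves to one of these.

Suppose that he is on a safe checkpoint $x$ that has successors. Fewer than $r$ of them are unsafe. By (b), in one of the next $s$ steps he has a choice of at least $r$ free children, and he picks one such that no unsafe successor of $x$ is equal to it or lies below it. His next checkpoint is then safe. Consequently he stays within blocks of safe checkpoints and never meets a bad word. All the words he visits are therefore clean, and their nodes form a legal walk to $L_j$.
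\end{proof}

For the rest of this section the DAG is $d$-regular. We first prove all of the lower bounds, together with the easy upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:reg}(i), (ii), (iii), and the lower bound of (iv)]
We have $g_1=|L_1|$, which equals $d$ a.a.s.\ by~\eqref{eq:layer}. For $j\ge2$ and $c=d-2+\frac1j$ we have $c_j=b$, so in the last step the greens can protect all out-neighbours of the sludge. Hence
\begin{equation}\label{eq:upper}
g_j\le d-2+\frac1j\qquad\text{for all }j\ge2.
\end{equation}

Now suppose that $\log_b n-j-6s\to\infty$. We apply Lemma~\ref{lem:sludge} with $D=b$, $r=2$, and $p=b^{j+1}/n$. Since $m_t\le db^{t-1}\le b^{t+1}$, the event $\mathcal E$ always holds. Moreover,
$$
b^{2s}\eta\le4\sqrt{b^{j+6s}/n}=o(1),
$$
so $\eta=o(1)$ and $\binom{b^s}2(2\eta)^2\le2b^{2s}\eta^2\le\eta$. Thus a.a.s.\ the sludge wins for every $c$ that satisfies (a) and (b).

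If $c\le d-2-\frac1s$, then every $c_t$ is at most $d-2$, and any $s$ consecutive terms sum to at most $s(d-2)-1$. So (a) and (b) hold, and a.a.s.\ $g_j\ge d-2-\frac1s$. This is the lower bound of (iv). Taking $s=\lfloor\omega/12\rfloor$ and using~\eqref{eq:upper}, we obtain (iii).

For (ii), take $s=j+1$, so that (b) is vacuous. Every $c<d-2+\frac1j$ satisfies (a): this is clear for $c\le d-2$, and otherwise $\lfloor ct\rfloor=(d-2)t$ for all $t\le j$. Together with~\eqref{eq:upper}, this proves (ii).
\end{proof}

For the remaining upper bounds the greens play greedily, as in~\cite{BMP}. Given $j$ and $c$, call every node of $L_j$ \emph{sludge-win}, and call a node of $L_{t-1}$, where $t\le j$, sludge-win if it has more than $c_t$ sludge-win out-neighbours. If the source is not sludge-win, then the greens win. Indeed, in each step they protect all sludge-win out-neighbours of the sludge, and he never reaches a sludge-win node.

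\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:reg}(iv)]
Let $c=d-2$. A sludge-win node in $L_1,\ldots,L_{j-1}$ has at least $b$ sludge-win out-neighbours. Hence it has in-degree one and exactly $b$ out-neighbours, all sludge-win. If the source is sludge-win, then so is some $u\in L_1$. The descendants of $u$ in $L_{j-2}$ then send out exactly $a=b^{j-2}$ edges, all of which are alone. Expose the layers up to $L_{j-2}$ and apply Lemma~\ref{lem:balls}(ii) for each $u\in L_1$. The source is sludge-win with probability at most $de^{-a(a-1)/(2n)}$, which is $o(1)$ because $a^2/n\ge b^{2\omega-4}$.
\end{proof}

For part (v) we need to know that the number of edges between layers becomes linear in $n$ and stays so.

\begin{lemma}\label{lem:dense}
A.a.s.\ $m_t>n/2$ for all $\log_b n+1\le t\le\log^2n$.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:layer}. Let $\lambda_t=m_t/n\in[0,b]$ and $b'=b-dn^{-1/3}$. Since $m_{t+1}\ge d|L_t|-m_t$, we have $\lambda_{t+1}\ge F(\lambda_t)$, where for $x\ge0$ and large $n$,
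$$
F(x)=d(1-e^{-x})-(1+dn^{-1/3})x\ \ge\ b'x-\tfrac d2x^2\ \ge\ b'x\left(1-\tfrac45x\right).
$$
The function $F$ is concave, $F(\frac12)\ge0.3\,b'>\frac12$, and $F(b)=1-de^{-b}-o(1)>\frac12$, as $de^{-b}\le3e^{-2}<0.41$. So once $\lambda_t$ exceeds $\frac12$, it stays above $\frac12$.

If $0<\lambda_t\le\frac12$, then
$$
\frac1{\lambda_{t+1}}\le\frac1{b'}\left(\frac1{\lambda_t}+\frac{4/5}{1-4\lambda_t/5}\right)\le\frac1{b'}\left(\frac1{\lambda_t}+\frac43\right).
$$
Since $b'\ge\frac{17}9$, this implies $\frac1{\lambda_{t+1}}-\frac32\le\frac1{b'}\big(\frac1{\lambda_t}-\frac32\big)$. Recall that $\lambda_1=d/n$. If $\lambda_1,\ldots,\lambda_t$ were all at most $\frac12$ for $t=\lceil\log_b n\rceil+1$, then we would have
$$
\frac12\le\frac1{\lambda_t}-\frac32\le\frac{n}{d\,(b')^{t-1}}\le\frac{1+o(1)}3,
$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(v)]
Let $k$ be the least multiple of $4$ with $k+3\ge\log_b n+1$. Then $k+4<\log_b n+6$, so it suffices to treat $j=k+4$. Let $c=d-2-\frac14$. Then $c_{t+1}+1$ equals $b-1$ if $4\mid t$, and $b$ otherwise.

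Suppose that the source is sludge-win. Grow a subgraph $H$ from the source by keeping, at each node reached in a layer $L_t$ with $t<j$, exactly $c_{t+1}+1$ edges to sludge-win nodes. For $t<j$, the nodes of $H$ in $L_t$ have the following properties, where in-degrees refer to the whole DAG.
\begin{itemize}
\item If $4\nmid t$, then they have in-degree one, and all $b$ of their out-edges are kept.
\item If $4\mid t$, then they have in-degree at most two, and $b-1$ of their out-edges are kept.
\end{itemize}
Let $h_t$ be the number of nodes of $H$ in $L_t$, and let $h=h_k$. For $t=0,4,\ldots,k-4$ we get $h_{t+4}\ge\frac12b^3(b-1)h_t\ge4h_t$. Therefore
\begin{equation}\label{eq:h}
h\ge4^{k/4}\qquad\text{and}\qquad h_0+h_4+\cdots+h_k\le\tfrac43h.
\end{equation}
Also, exactly $a=b^2(b-1)h$ edges of $H$ enter $L_{k+3}$, and all of them are alone.

Now expose the layers up to $L_{k+2}$. By Lemma~\ref{lem:dense} we may assume that $m_{k+3}>n/2$. Call a subgraph of these layers a \emph{candidate} if it is grown from the source in accordance with the two properties above. Every candidate satisfies~\eqref{eq:h}, and is determined by the choices made at its nodes in $L_0,L_4,\ldots,L_k$. There are at most $d^2$ options at the source and at most $b$ at each other such node. Listing the choices in the order of the labels, we see that at most $d^2b^{4h/3}$ candidates have a given value of $h$.

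By Lemma~\ref{lem:balls}(ii), the $a$ edges from a given candidate to $L_{k+3}$ are all alone with probability at most $e^{-0.24a}$, for large $n$. Since $b\le2^{b-1}$ and $b^2\ge4$,
$$
b^{4/3}e^{-0.24\,b^2(b-1)}\le\big(2^{4/3}e^{-0.96}\big)^{b-1}<0.97.
$$
Hence the source is sludge-win with probability at most
$$
o(1)+d^2\sum_{h\ge4^{k/4}}0.97^{\,h}=o(1),
$$
and a.a.s.\ the greens win.
\end{proof}

\section{Proofs for random power law DAGs}\label{sec:power}

Here it only remains to find the weights in each layer. All error terms in this section are uniform in $j$. For large $n$ we have $M=\ell_2<\ell_3<\cdots<\ell_{j_2}=o(n)$, and also $i_0=o(n)$. Let
$$
W(x)=\int_0^xw(y)\,\mathrm{d}y=\frac{Mi_0}\theta\left(\Big(1+\frac x{i_0}\Big)^\theta-1\right)=dn^\tau\big((i_0+x)^\theta-i_0^\theta\big).
$$
Since $w$ is decreasing, $x\sim y$ implies $W(x)\sim W(y)$; it also implies $w(x)\sim w(y)$. Moreover, $xw(x)\le W(x)\le dn^\tau x^\theta$. The quantities $\ell_j$ and $\bar w_j$ are chosen so that
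\begin{equation}\label{eq:ell}
W(\ell_j)\sim\ell_{j+1}\qquad\text{and}\qquad w(\ell_j)\sim\bar w_j\qquad\text{for }j\ge2.
\end{equation}
To verify this, recall that $i_0=\rho M^{\sigma-2}$ and consider three cases.
\begin{itemize}
\item If $j<\sigma-1$, then $\ell_j/i_0\to0$. So $w(\ell_j)\sim M$ and $W(\ell_j)\sim M\ell_j=\ell_{j+1}$.
\item If $j=\sigma-1$, then $\ell_j/i_0=1/\rho$. So $w(\ell_j)=\xi M$ and $W(\ell_j)=\gamma M^j=\ell_{j+1}$.
\item If $j\ge j_1$, then $\ell_j/i_0\ge\ell_{j_1}/i_0\to\infty$. So $w(\ell_j)\sim\theta d(n/\ell_j)^\tau$ and $W(\ell_j)\sim dn^\tau\ell_j^\theta=\ell_{j+1}$.
\end{itemize}

Write $N_t=|L_0|+\cdots+|L_t|$ and $E_t=m_1+\cdots+m_t$. Let $p=(W(2\ell_{j_2})+M)/n$, and note that $p=o(1)$.

\begin{lemma}\label{lem:sizes}
A.a.s.\ $N_{j-1}\sim\ell_j$ and $E_j\le pn$ for all $2\le j\le j_2$.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:layer}. As $m_1=\lfloor M\rfloor$, we have $N_1\sim\ell_2$. Suppose that $2\le j\le j_2$ and that $N=N_{j-1}$ lies between $\ell_j/2$ and $2\ell_j$. The first $N$ nodes have total out-degree $E_j$, total in-degree $E_{j-1}$, and total weight between $W(N)$ and $W(N)+M$. Hence
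$$
W(N)-N-E_{j-1}\le E_j\le W(N)+M\le pn.
$$
By~\eqref{eq:layer}, it follows that $N_j\sim E_j$ and $N\sim E_{j-1}$. Since $i_0+N=o(n)$, we have $W(N)/N\ge w(N)\to\infty$. So $N$, $E_{j-1}$, and $M\le2N$ are all $o(W(N))$, and therefore
$$
N_j\sim W(N_{j-1}).
$$
Applying this and~\eqref{eq:ell} a bounded number of times gives $N_{j-1}\sim\ell_j$ for $j\le j_1$.

For $j\ge j_1$ we have $W(N)\sim dn^\tau N^\theta$, and so $N_j/\ell_{j+1}\sim(N_{j-1}/\ell_j)^\theta$. Thus the errors $\eps_j=|\log(N_{j-1}/\ell_j)|$ satisfy $\eps_{j+1}\le\theta\eps_j+\zeta$, where $\zeta=o(1)$ does not depend on $j$. By induction, $\eps_j\le\eps_{j_1}+\zeta/(1-\theta)=o(1)$. In particular, the assumption on $N$ remains valid up to $j=j_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
A.a.s.\ $g_1=|L_1|\sim M$, so let $2\le j\le j_2$. The greens win if in the last step they can protect all out-neighbours of any node of $L_{j-1}$. Hence $g_j\le w(N_{j-2})$. This is at most $M=\bar w_1$ if $j=2$. If $j\ge3$, then it is a.a.s.\ $(1+o(1))\bar w_{j-1}$, by Lemma~\ref{lem:sizes} and~\eqref{eq:ell}.

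For the lower bound, fix $0<\delta<\frac12$. We apply Lemma~\ref{lem:sludge} with the value of $p$ above and
$$
s=1,\qquad D=\lfloor(1-\delta)\bar w_j\rfloor,\qquad r=\lceil\delta D\rceil.
$$
Note that $D\to\infty$, because $w(\ell_j)\ge w(\ell_{j_2})\to\infty$. Every node of $L_0,\ldots,L_{j-1}$ has weight at least $w(N_{j-1})$, so $\mathcal E$ holds a.a.s.\ by Lemma~\ref{lem:sizes} and~\eqref{eq:ell}. We have $\eta=4\sqrt p=o(1)$, and for large $n$,
$$
\binom Dr(2\eta)^r\le2^{r/\delta}(2\eta)^r=\big(2^{1+1/\delta}\eta\big)^r\le\eta.
$$
Every $c\le D-r$ satisfies (a) and (b). Thus a.a.s.\ $g_j\ge D-r\ge(1-2\delta)\bar w_j-2$. Since $\delta$ was arbitrary, the theorem follows.
\end{proof}

\section{Further directions}\label{sec:directions}

We have not tried to optimize the constants in Theorem~\ref{thm:reg}. Parts (iii) and (v) show that the green number drops away from $d-2$ within a bounded number of layers around $\log_b n$, and it would be interesting to determine its value there. In the power law case, the gap between $\bar w_j$ and $\bar w_{j-1}$ remains; a possible way to close it is sketched in~\cite{BMP}. Finally, Lemma~\ref{lem:sludge} uses only a lower bound on the weights and an upper bound on the number of edges between layers, so it may be useful for other degree sequences.

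\end{document}
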